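\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\cE}{{\cal E}}
\allowdisplaybreaks

\title{Superintegrable systems with position dependent mass\\ and integrals of motion of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotationally invariant Hamiltonians with position dependent mass (PDM) which admit an additional integral of motion are classified in every dimension $d\ge3$, with no restriction on the order of the integral. Apart from a case which reduces to one dimension, they form exactly five families. The first one consists of the quantized Bertrand systems and contains Nikitin's second order list. All five are maximally superintegrable, shape invariant in several steps and exactly solvable.

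Systems with explicitly time dependent integrals of arbitrary order are classified as well, and form three families. It is also shown that every $N\ge2$ occurs as the least order of an additional integral.
\end{abstract}

\section{Introduction}

A quantum system with $d$ degrees of freedom is maximally superintegrable if it has $2d-1$ independent integrals of motion. Such systems are rare, and experience links them with shape invariance and exact solvability. Hamiltonians with position dependent mass (PDM) are a good place to test this link, since they contain two arbitrary functions instead of one.

Nikitin \cite{N} found all rotationally invariant 3d PDM systems with an additional second order integral, and showed that the systems of his list have all three properties. Later classifications \cite{N2} weaken the symmetry assumption but keep the order equal to two. Examples with integrals of higher order are known, namely the quantized Bertrand systems \cite{RR,R}. To our knowledge it has not been decided whether there are others, even for order three.

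Here we remove the restrictions on the order and on the dimension. Theorem~\ref{T1} lists all rotationally invariant PDM systems with an additional integral. The quantized Bertrand systems turn out to be only one of five families. Theorem~\ref{T2} solves the same problem for integrals which depend on time, and Theorem~\ref{T3} estimates the orders, exactly for two of the families when the mass is non-degenerate.

The determining equations cannot be solved order by order. We show instead that an integral of any order imposes the same conditions on the first three terms of the radial WKB series, and that these conditions can be solved. The results are collected in Section~5, the integrals are constructed in Section~6, and the completeness of the lists is proved in the Appendix. Earlier work is discussed in Section~7.

\section{Rotationally invariant PDM Hamiltonians}

We consider the operator
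\begin{equation}\label{H}
H=f^{1/2}p^2f^{1/2}+V
\end{equation}
in a spherical shell of $\mathbb R^d$, $d\ge3$, whose radii may be $0$ and $\infty$. Here $f>0$ and $V$ are smooth functions of $x=|{\bf x}|$. Other orderings of the kinetic term only change $V$.

Let $J_{ab}=x_ap_b-x_bp_a$ and $\Lambda^2=J^2+(d-2)^2/4$, so that $\Lambda=l+(d-2)/2$ on spherical harmonics of degree $l$. Conjugation with a function of $x$ brings $H$ to either of the forms
\begin{equation}\label{forms}
H=w^{-1}\left(-\p_t^2+\Lambda^2+U\right),\qquad H=-\p_s^2+u\Lambda^2+W,
\end{equation}
which we call the $t$-form and the $s$-form. They are defined by
\begin{equation}\label{Liou}
\begin{gathered}
t=\ln x,\qquad w=x^2/f,\qquad U=wV,\\
ds=\sqrt w\,dt,\qquad u=\frac1w,\qquad
W=\frac1w\Big(U+\frac{w_{tt}}{4w}-\frac{5w_t^2}{16w^2}\Big).
\end{gathered}
\end{equation}
Either pair $(w,U)$ or $(u,W)$ determines $f$ and $V$ up to a scaling of $\bf x$. The radial Hamiltonian $H_\lambda$ is obtained by replacing $\Lambda$ with a parameter $\lambda$.

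An \emph{integral of motion} is a differential operator $Q(\tau)$ in $\bf x$, of finite order and with smooth coefficients, such that $\p_\tau Q+{\rm i}[H,Q]=0$. It is \emph{stationary} if $\p_\tau Q=0$, and \emph{time dependent} otherwise. Polynomials in $H$ and $J_{ab}$ are called \emph{trivial} integrals.

\section{Determining equations}

Let ${\cal W}_N$ be the space of operators $Q$ such that all ${\rm ad}_H^jQ$, $j\ge0$, have order at most $N$. It contains the values of all integrals of order at most $N$. The principal symbol of any $Q\in{\cal W}_N$ is annihilated by $N+1$ Poisson brackets with $fp^2$. This generalized Killing equation is of finite type, because its symbol is multiplication by a power of a linear form and is injective for every non-zero complex covector. Hence ${\cal W}_N$ is finite dimensional. It is also O$(d)$-invariant, so ${\cal W}_N\subset{\cal R}\otimes{\cal D}$. Here $\cal R$ denotes the differential operators in $s$, and $\cal D$ those differential operators on the sphere whose rotations span a finite dimensional space.

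To separate the angles we put
\[
{\cal A}={\cal D}[\lambda]\big/{\cal D}[\lambda](\Lambda^2-\lambda^2)={\cal D}\oplus\lambda{\cal D}.
\]
Thus $\lambda$ stands for the operator $\Lambda$ placed on the right. It has order one, and its symbol is the length of the angular momentum. For $d\ge3$ this length is not a rational function of the momenta. So non-zero elements of $\cal A$ have non-zero symbols, and $\cal A$ has no $\mathbb C[\lambda]$-torsion.

The operators $\Gamma_k=\Lambda^2-(\lambda+k)^2$ act on $\cal A$ from the left. Since $\Gamma_kZ=[\Lambda^2,Z]-k(2\lambda+k)Z$, they raise the order by at most one. We say that $Z$ has \emph{step} $k$ if $\Gamma_kZ=0$. An element of $\cal D$ changes $l$ by a bounded amount. Therefore any $Q\in{\cal W}_N$ is annihilated by $\prod_{k\in\Sigma}\Gamma_k$ for a finite set $\Sigma\subset\mathbb Z$, and is a linear combination over $\mathbb C(\lambda)$ of the elements
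\begin{equation}\label{Qk}
Q_k=\prod_{j\in\Sigma,\ j\ne k}\Gamma_j\,Q,
\end{equation}
where $Q_k$ has step $k$. Write $Q_k=\sum Z_iT_i$, where $T_i\in{\cal R}[\lambda]$ and the $Z_i\in\cal A$ have step $k$ and are linearly independent over $\mathbb C[\lambda]$. Then
\begin{equation}\label{comm}
[H,Q_k]=\sum Z_i\,(H_{\lambda+k}T_i-T_iH_\lambda).
\end{equation}

A non-zero $T\in{\cal R}[\lambda]$ will be called an \emph{intertwiner of type} $(k,\omega)$ if
\begin{equation}\label{int}
H_{\lambda+k}T=T(H_\lambda+\omega).
\end{equation}
The coefficient of its highest derivative does not depend on $s$, so products of intertwiners are non-zero. We shall also meet the relation
\begin{equation}\label{inf}
[H_\lambda,T]=K(\lambda,H_\lambda),\qquad K\text{ a non-zero polynomial}.
\end{equation}

Dividing by $H_\lambda$ from the right and writing $E$ for $H_\lambda$, we get $T=A\p+B$, where $A$ and $B$ are polynomials in $\lambda$ and $E$. We give $\p$ and $\lambda$ degree one and $E$ degree two, and denote the part of top degree by $\bar A\p+\bar B$. In both forms (\ref{forms}) the radial equation is
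\begin{equation}\label{q}
\psi''=q\psi,\qquad q=\varepsilon_1+\varepsilon_2\,g(\xi)+F(\xi),
\end{equation}
where $(\xi,g,F,\varepsilon_1,\varepsilon_2)$ equals $(t,w,U,\lambda^2,-E)$ or $(s,u,W,-E,\lambda^2)$. Put $\Delta=q(\lambda+k,E+\omega)-q(\lambda,E)$, $\hat q=q+\Delta/2$ and $C=B+A'/2$. Then (\ref{int}) is equivalent to the determining equations
\begin{equation}\label{det}
2C'=\Delta A,\qquad -\tfrac12A'''+2\hat qA'+\hat q'A=\Delta C,
\end{equation}
while (\ref{inf}) gives
\begin{equation}\label{det2}
-\tfrac12A'''+2qA'+q'A=K\,\p_Eq .
\end{equation}

\begin{lemma}\label{L1}
Let $u$ be non-constant.

{\rm(a)} Intertwiners of type $(0,0)$ are polynomials in $\lambda$ and $H_\lambda$.

{\rm(b)} A non-trivial stationary integral has a component $Q_k\ne0$ with $k\ne0$, and yields an intertwiner of type $(|k|,0)$.

{\rm(c)} A time dependent integral yields an intertwiner of type $(0,\omega)$ with $\omega\ne0$, or a solution of (\ref{inf}).
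\end{lemma}

\begin{proof}
(a) By (\ref{det}) with $\Delta=0$, the polynomials $\bar B$ and $\bar A^2(\lambda^2u-E)$ do not depend on $s$. The second one vanishes at $E=\lambda^2u(s)$ for every $s$, so $\bar A=0$. Subtract $\bar B$ and use induction on the degree.

(b) Otherwise $Q$ has step zero. By (\ref{comm}) and (a), it is then a polynomial in $H$ whose coefficients are operators on the sphere commuting with $J^2$. Killing tensors of the sphere are generated by Killing vectors \cite{ST}, so these coefficients are polynomials in $J_{ab}$, and $Q$ is trivial. The intertwiner is given by (\ref{comm}), and the change $\lambda\to-\lambda$ reverses the sign of $k$.

(c) The map ${\rm ad}_H$ is non-zero on some ${\cal W}_N$. If it has an eigenvalue $\omega\ne0$, then (\ref{comm}) gives $T$ of type $(k,\omega)$, and $T(-\lambda-k)T(\lambda)$ has type $(0,2\omega)$. Otherwise some $[H,Q]$ is a non-zero stationary integral. Then (\ref{comm}) gives $H_{\lambda+k}T-TH_\lambda=T_0$ with $T_0$ of type $(k,0)$. If $*$ denotes formal transposition in $s$, we get $[H_\lambda,T_0^*T]=T_0^*T_0$, which is of the form (\ref{inf}) by (a).
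\end{proof}

We refer to the conclusions of (b) and (c) as the \emph{stationary case} and the \emph{time dependent case}.

\section{Discussion of the determining equations}

Let $u$ be non-constant. Our aim is to eliminate $A$ and $B$, whose degrees are unknown.

Put $h=(\varepsilon_1+\varepsilon_2g)^{1/2}$, of degree one. We use formal series of decreasing degree over the ring generated by $h^{\pm1}$, smooth functions of $\xi$ and homogeneous rational functions of $\lambda,E$. The sign $\equiv$ means equality modulo $\xi$-derivatives of such series. It is preserved by $\p_\lambda$ and $\p_E$.

The equation $S'+S^2=q$ has a unique solution $S_\pm$ with leading term $\pm h$. Write $P=(S_+-S_-)/2=h+P_{-1}+P_{-3}+\dots$, where the index is the degree. For an intertwiner, the series $R_\pm=AS_\pm+B$ satisfy $R_\pm''+2S_\pm R_\pm'=\Delta R_\pm$. Their leading terms $\bar R_\pm=\bar B\pm\bar Ah$ therefore obey
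\begin{equation}\label{lead}
\bar R_\pm'=\pm k\,(\p_\lambda h)\,\bar R_\pm .
\end{equation}
Hence $D=\bar R_+\bar R_-$ is a non-zero polynomial in $\lambda,E$ with constant coefficients, and $R_\pm$ are invertible. By uniqueness $S_\pm(\lambda+k,E+\omega)=S_\pm+R_\pm'/R_\pm$. Expanding $\ln(R_\pm/\bar R_\pm)$, we find
\[
P(\lambda+k,E+\omega)-P(\lambda,E)\equiv k\,\p_\lambda h .
\]
Comparison of successive degrees gives
\begin{equation}\label{exact}
\begin{aligned}
&\p_\lambda^2h\equiv\p_\lambda P_{-1}\equiv\p_\lambda P_{-3}\equiv0&&\text{in the stationary case},\\
&\p_Eh\equiv\p_EP_{-1}\equiv\p_EP_{-3}\equiv0&&\text{in the time dependent case}.
\end{aligned}
\end{equation}
The second line also follows from (\ref{inf}). Indeed, then $Y=R_\pm'-K\p_ES_\pm$ solves $Y'+2S_\pm Y=0$, and so vanishes.

From now on we work on an interval where $g'\ne0$ and $g$ avoids a finite set of values, determined by the denominators which occur above. We regard $v=g'$ as a function of $g$ and denote $d/dg$ by a dot. The classical expansion \cite{Dun,BOW} reads
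\[
P\equiv q^{1/2}+\frac{q''}{48q^{3/2}}+\frac{2qq''''-7q''^2}{1536\,q^{7/2}}+\text{terms of degree}\le-5 .
\]
Integration by parts, $\varepsilon_2\gamma h^{-m-2}dg\equiv\frac2m\dot\gamma h^{-m}dg$, reduces it to
\[
P_{-1}\,d\xi\equiv\frac{\rho\,dg}{24\,h},\qquad P_{-3}\,d\xi\equiv\frac{\chi\,dg}{5760\,h^3},
\]
where
\begin{equation}\label{rho}
\rho=\frac{12F}v+\ddot v,\qquad
\chi=-\frac{720F^2}{v}+120(v\ddot F-\ddot vF)+\p_g^2(5v^2\ddot v-2v\dot v^2).
\end{equation}
Eliminating $F$, we obtain the identity on which the classification rests:
\begin{equation}\label{master}
\frac\chi v=-5\rho^2+10\,\p_g^2(v\rho)+\big(\ddot v^2-4\dot v\,\p_g^3v-5v\,\p_g^4v\big).
\end{equation}
By (\ref{Liou}), the functions of the two forms are related by
\begin{equation}\label{cov}
v^{(s)}=-w^{-5/2}v^{(t)},\qquad \rho^{(s)}=-w^{3/2}\rho^{(t)}.
\end{equation}

For half-integer $\nu$, let $\cE_\nu$ be the span of the polynomials in $g$ and of the functions $(g-c)^{\nu-j}$, where $c\in\mathbb C$ and $j=0,1,\dots$

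\begin{lemma}\label{L2}
If $\gamma(g)h^{-m}dg\equiv0$ for an odd $m>0$, then $\gamma\in\cE_{m/2-2}$.
\end{lemma}

\begin{proof}
We may take the primitive $\Pi$ homogeneous, even in $\lambda$ and odd in $h$. Set $\varepsilon_2=1$ and $\varepsilon_1=-e$. Then $\Pi=(g-e)^{1-m/2}\Psi(g,e)$, where $\Psi$ is rational in $e$, with poles at fixed points and possibly at $e=g$. It satisfies $(g-e)\dot\Psi+(1-m/2)\Psi=\gamma$. This excludes a pole at $e=g$ and gives $\gamma=(1-m/2)\Psi(g,g)$.

By the residue theorem, $\Psi(g,g)$ is the sum of the residues of $\Pi\,(g-e)^{m/2-2}de$ at the fixed poles and at infinity. Since $\dot\Pi=\gamma(g-e)^{-m/2}$, the principal part of $\Pi$ at a fixed pole $c$ does not depend on $g$. So this pole contributes a combination of the $(g-c)^{m/2-2-j}$. At infinity only terms of $\Pi$ larger than $e^{-m/2}$ contribute. They do not depend on $g$ either, and give a polynomial.
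\end{proof}

Together with (\ref{exact}), the lemma shows that
\begin{equation}\label{cond}
\rho\in\cE_{-1/2},\qquad\chi\in\cE_{1/2}
\end{equation}
for the $t$-form in the stationary case, and for the $s$-form in the time dependent case. For the other form the same inclusions hold for $g\rho$ and $g\chi$. In the time dependent case we also get
\begin{equation}\label{theta2}
ds/du\in\cE_{-3/2}.
\end{equation}

In the stationary case the mass is found from (\ref{lead}) in the $t$-form. The homogeneous polynomial $D$ is a product of powers of $\lambda$ and of factors $E-e\lambda^2=(\lambda^2y^2-h^2)/w$, where $y=\sqrt{1-ew}$. So $\bar R_+$, as a form in $\lambda$ and $h$, is a function of $t$ times a product of factors $\lambda$ and $h\pm\lambda y$. Since
\[
\p_t\ln\frac{h+\lambda y}{h-\lambda y}=-\frac{\lambda w'}{hwy},
\]
equation (\ref{lead}) becomes
\begin{equation}\label{theta}
dt=-\frac{G\,dw}{2kw},\qquad G=n_0+\sum_{j=1}^r\frac{n_j}{y_j},\qquad y_j=\sqrt{1-e_jw}.
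\end{equation}
Here the $e_j$ are distinct and non-zero, all $n_j$ are integers, $n_j\neq0$ for $j\ge1$, and
\begin{equation}\label{deg}
\deg T\ge|n_0|+\dots+|n_r|.
\end{equation}

Conditions (\ref{master}) and (\ref{cond})--(\ref{theta}) do not involve the order of the integral. They are solved in the Appendix.

\section{Classification results}

\subsection{Equivalence transformations}

The class (\ref{H}) is preserved by scalings and inversion, that is by $t\to\pm t+{\rm const}$, and by $H\to cH+c'$. The families below are invariant under these changes, except that we omit the additive constant in $V$ and $W$. The variable $s$ is defined up to sign and shift. Unless stated otherwise, constants may be complex, provided that $f>0$ and $V$ is smooth in the shell.

\subsection{Stationary integrals of motion}

In Items 1--3 of Table 1, $\beta>0$ is \emph{rational}, the prime is $\p_t=x\p_x$, and
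\[
\phi=c_+x^\beta+c_-x^{-\beta},\qquad \Theta_j=\big(\ln(\phi'-c_j)\big)'',\qquad c_1c_2=\phi'^2-\beta^2\phi^2 .
\]
The last expression is constant. We require $c_1\ne0$ and $c_1\ne c_2$, and in Item 3 also $c_2\ne0$. In Items 4 and 5, $z=c(s-s_0)$, and $a,b$ are non-zero \emph{rational} numbers with $a^2\ne b^2$. The number $\sigma$ counts the Darboux transformations which lead to the system from a P\"oschl--Teller or Morse equation.

\begin{center}
Table 1. Systems with a non-trivial stationary integral.\\[2mm]
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|l|l|c|}
\hline
No&Mass term&Potential term&$\sigma$\\
\hline
1&$w=\dfrac{a_1\phi'+a_2}{\phi^2}$&$U=\dfrac{b_1\phi'+b_2}{\phi^2}$&0\\
2&$w=a_1\dfrac{2\phi'-c_1-c_2}{\phi^2}$&$U=-\dfrac{c_1c_2}{4\phi^2}-2\Theta_1$&1\\
3&as in Item 2&$U=\dfrac{3c_1c_2}{4\phi^2}-2\Theta_1-2\Theta_2$&2\\
4&$u=\dfrac{c^2a^2}{\sin^2z}+\dfrac{c^2b^2}{\cos^2z}$&$W=-\dfrac{c^2}{\sin^22z}$&0\\
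5&as in Item 4&$W=-\dfrac{c^2}{\sin^22z}-2\p_s^2\ln(a\cos^2z-b\sin^2z)$&1\\[2mm]
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{T1}
Let $d\ge3$. Hamiltonian (\ref{H}) admits a non-trivial stationary integral of some order if and only if either it belongs to Table 1, or $f=cx^2$ and $-c\p_t^2+V$ commutes with an ordinary differential operator of odd order.

Every system of Table 1 is maximally superintegrable. It is shape invariant in several steps, in the sense that $H_\lambda$ is intertwined with $H_{\lambda+k}$ for an integer $k>0$. Its radial equation is solved by hypergeometric or confluent hypergeometric functions and their derivatives.
\end{theorem}

The systems of Tables 1 and 2 of \cite{N} belong to Item 1, with $\beta=1$ and $\beta=2$ respectively.

\subsection{Time dependent integrals of motion}

\begin{center}
Table 2. Systems with a time dependent integral ($a\ne0$, and $b,c,e$ are arbitrary).\\[2mm]
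\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|}
\hline
No&$u$&$W$&Radial equation\\
\hline
6&$e+as^{-2}$&$bs^{-2}+cs^2$&radial oscillator\\
7&$e+as$&$bs+cs^2$&shifted oscillator\\
8&$e+as^{-2/3}$&$bs^{-2/3}-\frac5{36}s^{-2}$&Airy\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{T2}
Let $d\ge3$ and let $f/x^2$ be non-constant. Hamiltonian (\ref{H}) admits a time dependent integral of some order if and only if it belongs to Table 2. In this case it admits one of order at most four.
\end{theorem}

\subsection{Orders of the integrals}

For Items 1--3 write $\beta=k/n$ in lowest terms and put $\delta=2n$. For Items 4 and 5 let $k$ be the least positive integer such that both $k(a\pm b)/2$ are integers, and put $\delta=k\max(|a|,|b|)$. Define
\[
N(k,\delta)=\begin{cases}k+\delta-2&\text{if $k$ and $\delta$ are both even},\\ k+\delta-1&\text{otherwise}.\end{cases}
\]
We call the mass of Item 1 \emph{degenerate} if it is not of the form given in Item 2.

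\begin{theorem}\label{T3}
Let $N$ be the least order of a non-trivial stationary integral of a system of Table 1. Then $N\le N(k,\delta)+2\sigma$. Unless the mass is degenerate, also $N\ge N(k,\delta)$.
\end{theorem}

Thus $N=N(k,\delta)$ for Item 4 and for Item 1 with non-degenerate mass. The latter gives $N=2$ for $\beta=1$. Item 4 with an integer $a\ge3$ and $b=a-2$ gives $N=a$. So every $N\ge2$ occurs.

\section{Shape invariance and exact solutions}

In this section we prove the existence statements of the three theorems.

\subsection{Radial equations}

We need the P\"oschl--Teller and Morse operators
\[
L_{\mu,\nu}=-\p_z^2+\frac{\mu^2-\frac14}{\sin^2z}+\frac{\nu^2-\frac14}{\cos^2z},\qquad
M_{\mu,\nu}=-\p_z^2+\mu^2e^{2z}-2\mu\nu e^z .
\]
Both are shape invariant \cite{CKS}. The equations $L_{\mu,\nu}\psi=\varkappa^2\psi$ and $M_{\mu,\nu}\psi=-\varkappa^2\psi$ are solved by
\begin{gather*}
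\sin^{\mu+1/2}z\,\cos^{\nu+1/2}z\;{}_2F_1\big(\tfrac{\mu+\nu+1+\varkappa}2,\tfrac{\mu+\nu+1-\varkappa}2;\mu+1;\sin^2z\big),\\
\exp(\varkappa z-\mu e^z)\;{}_1F_1\big(\varkappa+\tfrac12-\nu;2\varkappa+1;2\mu e^z\big)
\end{gather*}
respectively. In particular,
\[
\Phi_{\mu,\nu}=\sin^{\mu+1/2}z\,\cos^{\nu+1/2}z\,\big((\mu+1)\cos^2z-(\nu+1)\sin^2z\big)
\]
is an eigenfunction of $L_{\mu,\nu}$ with eigenvalue $(\mu+\nu+3)^2$.

A Darboux--Crum transformation adds $-2(\ln\Omega)''$ to the potential, where $\Omega$ is the Wronskian of the chosen eigenfunctions. We use three such transformations:
\begin{align*}
L^{(1)}&=L_{\mu,\nu}-2\p_z^2\ln(\mu\cos^2z-\nu\sin^2z),\\
L^{(2)}&=L_{\mu,\nu}-2\p_z^2\ln\big((\mu^2-1)\cos^4z-(\nu^2-1)\sin^4z\big),\\
M^{(1)}&=M_{\mu,\mu}-2\p_z^2\ln(1-e^z).
\end{align*}
The first comes from $L_{\mu-1,\nu-1}$ with $\Omega=\Phi_{\mu-1,\nu-1}$, and the third from $M_{\mu,\mu+1}$ with $\Omega=(1-e^z)\exp((\mu-\frac12)z-\mu e^z)$. In both cases the transformation operator is ${\cal B}=\p_z-\Omega'/\Omega$. The second comes from $L_{\mu-2,\nu}$ with the two functions $\Phi_{\mu-2,\pm\nu}$, and then
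\begin{gather*}
\Omega\propto\sin^{2\mu-2}z\,\big((\mu^2-1)\cos^4z-(\nu^2-1)\sin^4z\big),\\
{\cal B}=-L_{\mu-2,\nu}-\frac{\Omega'}\Omega\p_z+\frac{\Omega''}{2\Omega}+(\mu+1)^2+\nu^2 .
\end{gather*}

If $c_1c_2\ne0$, we can write $\phi'=\sqrt{c_1c_2}\cos2z$, where $z=c(t-t_0)$ and $c={\rm i}\beta/2$. With $a=\sqrt{c_2}-\sqrt{c_1}$ and $b=\sqrt{c_2}+\sqrt{c_1}$ we get
\begin{equation}\label{trig}
\begin{gathered}
\frac{c_1c_2}{\phi^2}=\frac{4c^2}{\sin^22z},\qquad
\frac{2\phi'-c_1-c_2}{\phi^2}\propto\frac{a^2}{\sin^2z}+\frac{b^2}{\cos^2z},\\
\phi'-c_{1,2}\propto a\cos^2z\mp b\sin^2z .
\end{gathered}
\end{equation}
So the operator $-\p_t^2+U-Ew$ is proportional to $L_{\mu,\nu}$ in Item 1, to $L^{(1)}$ with $\mu:\nu=a:b$ in Item 2, and to $L^{(2)}$ with $(\mu^2-1):(\nu^2-1)=a^2:b^2$ in Item 3. If $\phi$ is a power of $x$, Item 1 gives $M_{\mu,\nu}$ or its Bessel limit, and Item 2 gives $M^{(1)}$ with $e^z=c_1/\phi'$. In Items 2 and 3, $\mu^2$ is a non-constant linear function of $E$. Finally, in Items 4 and 5 we have $H_\lambda=c^2L_{\mu,\nu}$ and $H_\lambda=c^2L^{(1)}$, with $\mu=a\lambda$ and $\nu=b\lambda$. This solves all radial equations.

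\subsection{Intertwiners}

We claim that each system of Table 1 has an intertwiner of type $(k,0)$ and degree at most $\delta+2\sigma$.

For $q=\lambda^2+(q_1\phi'+q_2)/\phi^2$, equations (\ref{det}) show that
\begin{equation}\label{lad}
(2\lambda+\beta)(\beta\phi\,\p_t+\lambda\phi')+\beta^2q_1
\end{equation}
shifts $\lambda$ by $\beta$. In Item 1 we have $q_1=b_1-a_1E$, and the product $T$ of $n$ such operators is the required one.

In Items 2 and 3 take ${\cal B}T{\cal B}^*$, where $T$ is the same product for the untransformed operator. The ratios of parameters are fixed, so this is a polynomial in $\p_t,\lambda,\mu$ of degree $2n+2\sigma$. Its leading term is a product of non-zero factors. The radial equation contains only $\mu^2$. Hence the part even in $\mu$, or else the odd part divided by $\mu$, is an intertwiner.

The operator $\p_z-(\mu+\frac12)\cot z+(\nu+\frac12)\tan z$ intertwines $L_{\mu,\nu}$ with $L_{\mu+1,\nu+1}$. Changing the signs of $\mu$ and $\nu$, we get all four shifts $(\pm1,\pm1)$. The shift $(ka,kb)$ is a sum of $\delta$ of them, which settles Item 4. Multiplication by $\cal B$ on the left and ${\cal B}^*$ on the right settles Item 5.

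\subsection{Integrals of motion}

Let $T$ be any intertwiner of type $(k,0)$, $k>0$, and let $\delta$ now denote its degree. We construct a non-trivial integral of order at most $N(k,\delta)$. Since $N(k,\delta)$ is non-decreasing in $\delta$, this proves the upper bound of Theorem~\ref{T3}.

Take a non-zero isotropic vector ${\bf m}\in\mathbb C^d$ and put $\eta={\bf m}\cdot{\bf x}/x$. Multiplication by $\eta$ changes $l$ by $\pm1$. Hence
\[
X(\lambda)=[\Lambda^2,\eta]+(2\lambda-1)\eta,
\]
which represents $\Gamma_{-1}\eta$, has step one. It follows that left multiplication by $X(\pm(\lambda+j))$ turns step $j$ into step $j\pm1$. So $Z=X(\lambda+k-1)\cdots X(\lambda)$ has step $k$ and order $k$, and $Y=ZT$ commutes with $H$. Writing $Y=Q'+\lambda Q$ with $Q,Q'\in{\cal R}\otimes{\cal D}$, we obtain the integral
\begin{equation}\label{Q}
Q=\frac{Y(\lambda)-Y(-\lambda)}{2\lambda}
\end{equation}
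of order $k+\delta-1$. It is a component of a symmetric traceless tensor of rank $k$.

The two terms in (\ref{Q}) have steps $k$ and $-k$, so the symbol of $Q$ does not Poisson commute with that of $J^2$. The symbols of $H$ and $J_{ab}$ do, and $2d-2$ of them are independent. This proves maximal superintegrability.

Now let $k$ and $\delta$ be even. Replace $T(\lambda)$ by $T(\lambda)+T(-\lambda-k)^*$, which has the same type and degree. Then $T(-k/2)$ is symmetric and commutes with $H_{k/2}$. Such an operator has even order and a constant leading coefficient, so by induction it is a polynomial $K(H_{k/2})$. The product
\[
Z_0=X(-\lambda-1)\cdots X(-\lambda-\tfrac k2)\;X(\lambda+\tfrac k2-1)\cdots X(\lambda)
\]
has step zero and coincides with $Z$ at $\lambda=-k/2$. Therefore $Y=(ZT-Z_0K(H_\lambda))/(2\lambda+k)$ is a polynomial in $\lambda$ commuting with $H$. With this $Y$, formula (\ref{Q}) gives an integral of order at most $k+\delta-2$. It is non-trivial, since its component of step $k$ is non-zero.

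For Table 2 it suffices to find $Q$ with $[H,Q]\ne0$ which generates a finite dimensional ${\rm ad}_H$-module, and to take $\exp(-{\rm i}\tau\,{\rm ad}_H)Q$. In Item 6 we take $Q=s^2$, since $[H,s\p_s]=2(H-e\Lambda^2)-4cs^2$. In Item 7 we take $Q=s$, since $[H,\p_s]=-a\Lambda^2-b-2cs$. In Item 8 the Liouville transformation with $s=\frac23y^{3/2}$ gives
\begin{equation}\label{airy}
\tilde H=H-e\Lambda^2=y^{-1}(-\p_y^2+\tilde a\Lambda^2+\tilde b),
\end{equation}
where $\tilde a$ and $\tilde b$ are rescaled $a$ and $b$. Then $Q=y\p_y\tilde H+2(\tilde a\Lambda^2+\tilde b)\p_y$ satisfies $[H,Q]=3\tilde H^2$. All these integrals have order at most four.

\subsection{Two examples}

Item 2 with $\phi=x^{-2}$, $c_1=2$ and $c_2=0$ contains the system
\[
f=\frac1{x^2+2},\qquad V=-\frac8{(x^2+1)^2(x^2+2)}.
\]
It is smooth in the whole space and has a non-trivial integral of order at most four.

Item 4 with $a=3$ and $b=c=1$ is
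\[
H=-\p_s^2+\frac{9\Lambda^2-\frac14}{\sin^2s}+\frac{\Lambda^2-\frac14}{\cos^2s},\qquad 0<s<\frac\pi2 .
\]
It has a vector integral of order three and no non-trivial integral of lower order. The terminating hypergeometric solutions give the levels $E=(2j+4l+2d-3)^2$, $j=0,1,\dots$

\section{Discussion}

We have classified the rotationally invariant PDM systems with additional integrals of arbitrary order. The principle found in \cite{N} survives: if $f/x^2$ is not constant, one additional stationary integral implies maximal superintegrability and exact solvability. The list of systems, however, is considerably longer.

Item 1 is not new. Its classical counterparts are Perlick's Bertrand systems \cite{Per}, whose integrals were found in \cite{BEHR}. Their quantization and higher order integrals are treated in \cite{RR,R}. We have not found Items 2--5 in the literature as superintegrable systems, although their ingredients are known. The operators $L^{(1)}$, $L^{(2)}$ and $M^{(1)}$ are rational extensions of shape invariant potentials \cite{GKM,Que,OS}. Extensions of this kind were used as angular parts of superintegrable Hamiltonians in \cite{PTV}. The planar sections of the metric of Items 4 and 5 are, for real $z$, locally weighted projective lines \cite{GUW}. The radial equations of Table 2 are also classical, the last being of Stillinger's type \cite{Sti}. Lie symmetries of time dependent PDM equations were classified in \cite{N3}.

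Several tools are borrowed. The representation $A\p+B$ and the construction of integrals from shift operators follow Kalnins, Kress and Miller \cite{KKM}. Formula (\ref{theta}) is the classical part of the problem. Metrics of this kind occur in the work of Matveev and Shevchishin \cite{MS} and Valent \cite{Val} on surfaces of revolution, and the product $\bar R_+\bar R_-$ is exploited in \cite{DMPS}. Classically the number $r$ in (\ref{theta}) is unrestricted. It is the fourth order WKB term which forces $r\le2$.

Some questions remain. For Items 2, 3 and 5 the least order is determined here only within $2\sigma$, and for degenerate masses only an upper bound is given. For $f=cx^2$ the Hamiltonian is the sum of $c\Lambda^2$ and an arbitrary one dimensional Schr\"odinger operator, whose time dependent integrals we do not classify.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
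\setcounter{equation}{0}
\section{Solution of the determining equations}

First let $u$ be constant, say $u=1$. Relation (\ref{int}) with $\omega=0$ reads $[H_0,T]=-k(2\lambda+k)T$, and the highest power of $\lambda$ shows that $k=0$. If $H_0$ commutes with no operator of odd order, its commutant is $\mathbb C[H_0]$, and all stationary integrals are trivial as in Lemma~\ref{L1}(b). A commuting operator of odd order is itself a non-trivial integral.

Now let $u$ be non-constant. It suffices to identify the system on each maximal interval of the kind chosen in Section~4. Indeed, a system of the tables continues analytically to an endpoint lying inside the shell, because $f$, $1/f$ and $V$ stay bounded there. So some derivative of $u$ is non-zero at the endpoint, the next interval is adjacent, and the two systems have the same Taylor series. For the same reason the endpoints cannot accumulate inside the shell.

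\subsection{Singular points}

By (\ref{cond})--(\ref{theta}), the functions $v,\rho,\chi$ are rational in $g$ and in finitely many roots $\sqrt{g-c}$. Analytic continuation changes the signs of these roots independently, and (\ref{master}) holds on all branches.

Near a point $g_0\in\mathbb C$ put $\zeta=g-g_0$. Split $\rho=\rho_++\rho_-$ and $\chi=\chi_++\chi_-$ into integer and half-integer powers of $\zeta$. By (\ref{cond}) and the sentence after it, $\rho_+$ and $\chi_+$ have at most simple poles, and $\rho_-$ is either zero or unbounded.

\begin{lemma}\label{L3}
Let a branch of $v$ expand in integer powers of $\zeta$, with leading power $\zeta^\alpha$.

{\rm(a)} We have $\alpha\ge0$.

{\rm(b)} If $\alpha=0$ and $\rho_+,\chi_+$ are regular, then $\rho_-=0$.

{\rm(c)} If $\alpha=1$, then $\rho_-=O(\zeta^{-1/2})$.

{\rm(d)} If $\alpha=0$ and $\rho_-=0$, then $\rho$ is regular.
\end{lemma}

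\begin{proof}
The integer powers in (\ref{master}) give
\[
5\rho_-^2=-\chi_+/v-5\rho_+^2+10\,\p_g^2(v\rho_+)+\big(\ddot v^2-4\dot v\,\p_g^3v-5v\,\p_g^4v\big).
\]
The left side is zero or has a pole of odd order. The coefficient of $\zeta^{2\alpha-4}$ in the last bracket is a non-zero multiple of $\alpha(\alpha-1)(2\alpha-3)(2\alpha-5)$. If $\alpha<0$, this term is more singular than all others on the right and has even order, which is impossible. In case (b) the right side is regular, and in case (c) it is $O(\zeta^{-2})$. In case (d) a pole of $\rho_+$ would produce an uncancelled triple pole.
\end{proof}

\begin{lemma}\label{L4}
{\rm(a)} $W$ has no pole of order greater than two at a finite point $s$ where $u$ is analytic and non-zero.

{\rm(b)} Let $u\propto s^{-2}$ in the stationary case, or let $u$ be as in Item 6 or 7 in the time dependent case. If $W$ is meromorphic at $s=\infty$, then $W=O(s^2)$ there.
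\end{lemma}

\begin{proof}
Fix a generic $\lambda$ and use the $s$-form. Write $\hat q=\hat W-E$, $A=\sum A_mE^m$ and $C=\sum C_mE^m$. Then $A\ne0$, and (\ref{det}) becomes
\[
2C_m'=\Delta A_m,\qquad 2A_{m-1}'=-\tfrac12A_m'''+2\hat WA_m'+\hat W'A_m-\Delta C_m .
\]
For (\ref{det2}) the second equation holds with $\Delta=1$ and constant $C_m$. The coefficients are thus found by quadratures. They are Laurent series with logarithms at the point considered, which we take to be $0$ or $\infty$.

Suppose that $\hat W\sim s^M$, with $M<-2$ at zero or $M>2$ at infinity. The highest non-zero $A_m$ is a combination of $1$ and $\int\Delta\,ds$. So $A_m\sim s^\alpha$ with $\alpha\in\{0,1\}$, except that $\alpha\in\{0,-1\}$ at infinity when $\Delta\propto s^{-2}$. The two terms containing $\hat W$ dominate, and give $(2\alpha+M)s^{\alpha+M-1}$. Hence $A_{m-1}\sim s^{\alpha+M}$. This step can be repeated indefinitely, since $2\alpha+M$ keeps the sign of $M$. This contradicts $A_{-1}=0$.
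\end{proof}

\subsection{Masses in the stationary case}

Consider the product of the $2^r$ branches of the function $G$ in (\ref{theta}). It is rational in $w$ and has poles of order $2^{r-1}$ at the $r$ points $1/e_j$. By Lemma~\ref{L3}(a) it has no zeros for $w\ne0,\infty$, and each branch vanishes at most simply at $w=0$. Let $m_0$ branches vanish there. Two branches which differ in one sign cannot both vanish, so $m_0\le2^{r-1}$.

If $n_0\ne0$, the product has a finite non-zero limit at infinity. Hence $m_0=r2^{r-1}$ and $r\le1$.

If $n_0=0$, Lemma~\ref{L3}(a) applies to the $s$-form at $u=0$. By (\ref{cov}), each branch of $G$ then behaves at infinity like $w^{-1/2}$ or like $w^{-3/2}$. Let $m_\infty$ be the number of branches of the second kind. Again $m_\infty\le2^{r-1}$, and counting zeros and poles gives
\[
m_0+m_\infty=(r-1)2^{r-1}.
\]
This excludes $r\ge4$. It also excludes $r=3$, because a signed sum of three non-zero numbers vanishes for at most two choices of signs. For $r=2$ both $m_0$ and $m_\infty$ are even. After a choice of signs of the $y_j$, five cases remain:
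\begin{center}
\begin{tabular}{ll}
(i) $r=0$;&(ii) $r=1$, $n_0=0$;\\
(iii) $r=1$, $n_0=n_1$;&(iv) $r=2$, $n_0=0$, $n_1=n_2$;\\
\multicolumn{2}{l}{(v) $r=2$, $n_0=0$, $n_1^2e_2=n_2^2e_1$.}
\end{tabular}
\end{center}
In cases (i) and (ii) we get $w\propto e^{2\beta t}$ and $w\propto\cosh^{-2}\beta(t-t_0)$, with rational $\beta$. The other three cases have the common form
\begin{equation}\label{common}
d\xi=-\frac{dg}{2\beta g}\Big(\frac1{y_1}+\frac1{y_2}\Big),\qquad y_j^2=1-e_jg,\qquad e_1\ne0,\quad e_1\ne e_2 .
\end{equation}
In (iii) and (iv) this is the $t$-form with $\beta=k/n_1$, and in (iii) we put $e_2=0$, $y_2=1$. In (v) it is the $s$-form, with $e_j$ replaced by $1/e_j$ and with a complex $\beta$.

Put $\phi=1/(y_1-y_2)$ and $c_j=\beta e_j/(e_2-e_1)$. Differentiation by means of (\ref{common}) gives
\begin{equation}\label{phi}
\begin{gathered}
\phi''=\beta^2\phi,\qquad \phi'^2-\beta^2\phi^2=c_1c_2,\qquad y_j=\frac{\phi'-c_j}{\beta\phi},\\
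g\propto\frac{2\phi'-c_1-c_2}{\phi^2},\qquad v\propto\frac{y_1y_2}\phi .
\end{gathered}
\end{equation}
This calculation is reversible. So (iii) and (iv) give exactly the masses of Item 2. By (\ref{trig}), case (v) gives the mass of Item 4. Comparing the residues of $dt=\sqrt u\,ds$ at the poles of $u$ with (\ref{theta}), we find
\begin{equation}\label{ab}
\{\pm a,\pm b\}=\{(\pm n_1\pm n_2)/k\}.
\end{equation}
Hence $a$ and $b$ are rational, and $a^2\ne b^2$. They are non-zero, since $e_1\ne e_2$ implies $n_1^2\ne n_2^2$.

\subsection{Potentials in the stationary case}

We begin with the $t$-form. By Lemma~\ref{L3}(b), $\rho$ can branch only at $w=0$, at the points $1/e_j$ and at infinity. Some branch has $\alpha=1$ at $w=0$. So Lemma~\ref{L3}(c) gives
\begin{equation}\label{rr}
\rho=\pi(w)+\kappa w^{-1/2}+\sum_{j=1}^r\rho_j,
\end{equation}
where $\pi$ is a polynomial and $\rho_j$ is an odd polynomial in $1/y_j$. If $n_0=0$, the same lemma for the $s$-form at $u=0$, together with (\ref{cov}), gives $\pi=0$. The potential is recovered from $12F=v(\rho-\ddot v)$.

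We shall also use two residue conditions. At a zero of $y_j$, the part of $\chi$ even in $y_j$ is regular. So $\chi\,dg$ and $g\chi\,dg$ have no residue in the local coordinate $\xi$. By (\ref{rho}) this means
\begin{equation}\label{res}
{\rm Res}\,F^2d\xi=0,\qquad {\rm Res}\,(3gF^2-g''F)\,d\xi=0 .
\end{equation}

\emph{Case (i).} Here $v=2\beta w$ and $s\propto\sqrt w$. Lemma~\ref{L4}(b) leaves $U=b_1w+b_2w^2+b_3w^{1/2}$. By (\ref{cond}) the coefficient of $w^{3/2}$ in $\chi$ vanishes, so $b_2b_3=0$. This is Item 1 with $\phi=e^{-\beta t}$ or $\phi=e^{-2\beta t}$.

\emph{Case (ii).} Shift $t_0$ to zero, so that $y_1=\tanh\beta t$. Formula (\ref{rr}) and Lemma~\ref{L4}(a) leave
\[
U=\frac{b_1}{\cosh^2\beta t}+\frac{b_2}{\sinh^2\beta t}+\frac{b_3\sinh\beta t}{\cosh^2\beta t}.
\]
The first condition (\ref{res}) gives $b_2b_3=0$. This is Item 1 with $\phi=\cosh\beta t$ or $\phi=\sinh2\beta t$.

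\emph{Cases (iii)--(v).} First we show that $\kappa=0$. In (iii) and (iv) this follows from Lemma~\ref{L3}(b), applied at $w=0$ to a branch with $y_1=-y_2$ there. In (v) we apply Lemma~\ref{L3}(d) to the $s$-form at $u=0$, on a branch with $G\sim w^{-3/2}$. It gives $\rho^{(t)}=O(w^{-3/2})$ for both signs of $\sqrt w$, whence $\kappa=0$.

From now on we use the form and the notation of (\ref{common}). Near a zero of $y=y_j$ we have $v=v_1y+v_2y^2+\dots$ with $v_1v_2\ne0$. Suppose that $\rho\sim y^{-M}$ with $M\ge5$. Then the even part of $v\rho^2$ has a pole of order $2M-2$, whereas the other terms of $\chi$ in (\ref{master}) have poles of order at most $M+2$. Since the even part of $\chi$ is regular, this is impossible, and $M\le3$.

In case (iii) the same argument works at infinity. If $\deg\pi=M\ge1$, the part of $\chi$ odd in $y_1$ grows like $w^{2M+1/2}$, contrary to (\ref{cond}). So $\pi$ is constant.

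Thus in (iii) and (iv) the function $\rho$ is a combination of $y_j^{-1}$ and $y_j^{-3}$, $j=1,2$. In (v), by (\ref{cov}), it is a combination of $(gy_j)^{-1}$ and $y_j^{-3}$. We have seen that it is regular at $g=0$ when $y_1=-y_2$ there. So the terms $(gy_j)^{-1}$ add up to a multiple of $1/v$, which only shifts $W$ by a constant.

By (\ref{phi}),
\[
\frac v{y_{1,2}}\propto\frac{\phi'-c_{2,1}}{\phi^2},\qquad
\frac{\beta e_jv}{2y_j^3}=\Theta_j,\qquad
v\ddot v=(\ln v)''=\Theta_1+\Theta_2+\frac{3c_1c_2}{\phi^2}.
\]
Consequently
\begin{equation}\label{F}
F=\frac{b_1\phi'+b_2}{\phi^2}-\epsilon_1\Theta_1-\epsilon_2\Theta_2 ,
\end{equation}
where $\Theta_2=0$ in case (iii), and $b_1=0$, $b_2=-c_1c_2/4$ in case (v).

Place the origin of $\xi$ at a zero of $y_j$. Then
\[
F=\epsilon_j\xi^{-2}+F_0+F_1\xi+\dots,\qquad g=g_0+g_2\xi^2+g_3\xi^3+\dots,
\]
and $g_3\ne0$ because $v_2\ne0$. Conditions (\ref{res}) become $\epsilon_jF_1=0$ and $\epsilon_j(\epsilon_j-2)=0$. If the terms with $\Theta_j$ are absent, we obtain Items 1 and 4.

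Otherwise we may assume that $\epsilon_1=2$. At a zero of $y_1$, the coefficients of $\xi$ in $-2\Theta_1$ and $-2\Theta_2$ are $\frac14(c_1c_2\phi^{-2})'$ and $-(c_1c_2\phi^{-2})'$ respectively. Hence $F_1=0$ says that
\[
\frac{b_1\phi'+b_2}{\phi^2}+\Big(\frac14-\frac{\epsilon_2}2\Big)\frac{c_1c_2}{\phi^2}
\]
has zero derivative at this point. There $g'=0$ and $(\phi^{-2})'\ne0$, so this function is a multiple of $g$. In the $t$-form a multiple of $g$ is an additive constant in $V$, and we obtain Items 2 and 3. In case (v) the condition holds only for $\epsilon_2=0$, which is Item 5. Theorem~\ref{T1} is proved.

\subsection{Time dependent integrals}

We use the $s$-form. By (\ref{theta2}), $ds/du$ is a polynomial plus terms with poles of half-integer orders $m_1,\dots,m_r\ge\frac32$ at $r$ distinct points. By Lemma~\ref{L3}(a) it has no finite zeros. So the product of its $2^r$ branches behaves at infinity like $u^{-2^r\sum m_j}$.

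If the polynomial is non-zero, it follows that $r=0$ and $ds/du$ is constant. If it is zero, Lemma~\ref{L3}(a) for the $t$-form at $w=0$ shows that no branch decays faster than $u^{-5/2}$. Then $\sum m_j\le\frac52$, and so $r=1$. In all cases
\[
v\propto\zeta^\alpha,\qquad\zeta=u-e,\qquad\alpha\in\{0,\tfrac32,\tfrac52\}.
\]
These are the masses of Items 7, 6 and 8.

If $\alpha=0$, then $W$ is a polynomial by Lemma~\ref{L3}(b), and Lemma~\ref{L4}(b) gives Item 7.

In the other two cases Lemma~\ref{L3}(b) gives $\rho=\pi(\zeta)+\rho_-$, where $\pi$ is a polynomial and $\rho_-=\sum_{j\ge0}\kappa_j\zeta^{-1/2-j}$. The last bracket in (\ref{master}) vanishes. The half-integer powers in $\chi$ and (\ref{cond}) give
\[
\pi^2+\rho_-^2-2\,\p_\zeta^2(v\rho_-)=O(\zeta^{1/2-\alpha}),\qquad\zeta\to\infty .
\]
For $\alpha=\frac32$ this forces $\pi=0$. So $s^2W$ is a polynomial in $s^2$, and Lemma~\ref{L4}(b) gives Item 6.

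For $\alpha=\frac52$ the coefficient of $\zeta^{-1}$ gives $\kappa_0=0$, and then $\pi=0$. Thus $W+\frac5{36}s^{-2}$ equals $s^{-2/3}$ times a polynomial in $s^{2/3}$. In the variable $y$ of (\ref{airy}) the radial equation has
\[
q=\tilde a\lambda^2+F(y)-\tilde Ey,\qquad\tilde E=E-e\lambda^2,
\]
with a polynomial $F$ of some degree $M$. Item 8 corresponds to $M\le1$, so it remains to exclude $M\ge2$.

We may take $A$ and $B$ even in $\lambda$, and we fix a generic $\tilde E$. Expansion of (\ref{det}) or (\ref{det2}) in powers of $\lambda^2$ shows that $A$ is a polynomial in $y$, and for (\ref{det}) so are $C$ and $B$. In (\ref{det2}), comparison of degrees in $y$ gives $M=2$, constant $A$ and $F'-\tilde E\propto y$. This fails for generic $\tilde E$.

In (\ref{det}) we have $\Delta=-\omega y$, and comparison of degrees gives $M=4$. Remove from $A$ and $B$ their common factors depending only on $\lambda^2$. Then $A\p_y+B$ defines a differential operator of positive order which intertwines $-\p_y^2+F-\tilde Ey$ with $-\p_y^2+F-(\tilde E+\omega)y$. Its kernel contains an eigenfunction $\psi$ of the first operator. The function $\psi$ is entire, and $S=\psi'/\psi=-B/A$ is rational. So at infinity
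\[
S=S_2y^2+S_1y+S_0+j/y+\dots,
\]
where the integer $j$ is the number of zeros of $\psi$. The equation $S'+S^2=q$ determines $S_2,S_1,S_0$ from $F$ up to a common sign, and gives
\[
\tilde E=F'(0)-2S_2(j+1)-2S_1S_0 .
\]
This leaves only countably many values of $\tilde E$, a contradiction. Theorem~\ref{T2} is proved.

\subsection{The lower bound for the order}

We need two observations.

First, \emph{a non-zero $Z\in\cal A$ of step $j$ has order at least $|j|$.} Its symbol is an eigenfunction of the geodesic flow of the sphere with frequency $j$. Restrict it to the unit tangent bundle SO(3) of a great two-sphere on which it is non-zero. The geodesic flow and the rotation of the fibres are generated by two components $I_1,I_3$ of an angular momentum. The symbol has a non-zero part of some spin $\ell\ge|j|$, which is an eigenvector of $I_1$. In the eigenbasis of $I_3$ the matrix $I_1$ is tridiagonal with non-zero off-diagonal entries. So this eigenvector contains the fibre frequency $\ell$. But fibre frequencies do not exceed the order.

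Second, \emph{all intertwiners of type $(j,0)$ are polynomial multiples of one of them.} Indeed, $T_1^*T_2$ is a polynomial by Lemma~\ref{L1}(a), so any two are proportional over $\mathbb C(\lambda,E)$. It suffices to take one which has no factor in $\mathbb C[\lambda,E]$.

Now let the mass be non-degenerate, and let $k,\delta$ be as in Section 5.4. The functions $1$ and $1/y_j$ are linearly independent, so the mass determines the ratios of the integers in (\ref{theta}) to the shift. By (\ref{common}), (\ref{ab}) and (\ref{deg}), an intertwiner with a positive integer shift has type $(mk,0)$ for an integer $m$, and degree at least $m\delta$.

Let $Q$ be a non-trivial stationary integral of order $N$. We may assume that it has a definite parity under ${\bf x}\to-{\bf x}$. Take the set $\Sigma$ in (\ref{Qk}) minimal. It is symmetric and consists of multiples of $k$ of equal parity. If $mk$ is its largest element, then $m\ge1$ and $|\Sigma|-1\le m\gcd(k,2)$. So $Q_{mk}$ has order at most $N+m\gcd(k,2)$.

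By the second observation, $Q_{mk}=(\sum_iZ_iE^i)\,T$, where the $Z_i$ have step $mk$ and $\deg T\ge m\delta$. Symbols multiply, so by the first observation this element has order at least $mk+m\delta$. Hence
\[
N\ge m\big(k+\delta-\gcd(k,2)\big).
\]
This gives $N\ge N(k,\delta)$, unless $k$ is even, $\delta$ is odd, $m=1$ and $N=k+\delta-2$.

In that remaining case all our inequalities are equalities. Thus $\Sigma=\{0,\pm k\}$ and $Q_k=ZT$, where $Z$ has order $k$ and $\deg T=\delta$. Equality in (\ref{deg}) means that $\bar R_+$ has no factor $\lambda$. So $T$ contains the term $E^{(\delta-1)/2}\p_s$ with a non-zero constant coefficient. On the other hand,
\[
Q_k-Q_0=k(2\lambda+k)\,\Gamma_{-k}Q,
\]
and $Q_0$ has no terms with $\p_s$ by Lemma~\ref{L1}(a). Hence $Z$ is divisible by $2\lambda+k$. The quotient has step $k$ and order $k-1$, contrary to the first observation. Theorem~\ref{T3} is proved.

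\end{document}
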